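\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Conf}{\mathrm{Conf}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Number rigidity for Pfaffian Bessel processes]
{A Short Proof of Number Rigidity for Pfaffian Bessel Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bufetov, Nikitin and Qiu on the
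number rigidity of the symplectic and orthogonal Bessel processes. The number
of particles in a bounded set is recovered from a quadratic functional of the
configuration, whose second moments are bounded by one change of variables in
the Laguerre ensemble. The argument applies unchanged to the hard edge limit
of the Laguerre $\beta$-ensemble for every $\beta>0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Point processes and number rigidity}

A \emph{configuration} is a locally finite sum of unit point masses on $\R$.
We give the set $\Conf(\R)$ of configurations the vague topology, in which it
is Polish, and call its Borel probability measures \emph{point processes}.
The part of a configuration $\xi$ lying in a Borel set $B$ is written
$\xi|_B$, and $S_f(\xi)=\int f\,d\xi$ is the \emph{additive functional} of a
function $f$.

\begin{definition}[Ghosh \cite{G}, Ghosh--Peres \cite{GP}]\label{def:rigid}
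A point process $\PP$ is \emph{number rigid} if every bounded Borel set
$B\subset\R$ admits a Borel map $F_B\colon\Conf(\R)\to\Z$ for which
$\xi(B)=F_B(\xi|_{\R\setminus B})$ holds $\PP$-almost surely.
\end{definition}

\subsection{Pfaffian Bessel processes}

The \emph{Pfaffian process} with a $2\times2$ matrix kernel $\KK$ is the point
process with correlation functions
\[
\rho^{(k)}(x_1,\dots,x_k)=\Pf\,[\KK(x_i,x_j)J]_{i,j=1}^k,
\qquad J=\begin{bmatrix}0&1\\-1&0\end{bmatrix}.
\]
Our matrix kernels are built from a scalar kernel $K$ on $(0,\infty)^2$ in one
of two ways:
\begin{gather*}
\KK_4[K](x,y)=
\begin{bmatrix}
K(x,y)&-\int_x^yK(x,t)\,dt\\ \partial_xK(x,y)&K(y,x)
\end{bmatrix},\\
\KK_1[K](x,y)=\KK_4[K](x,y)-
\begin{bmatrix}0&\frac12\sgn(x-y)\\0&0\end{bmatrix}.
\end{gather*}
Let $J_\nu$ be the Bessel function of the first kind, and for $s>0$ put
\begin{align*}
K_{2,\nu}(x,y)&=\frac{\sqrt x\,J_{\nu+1}(\sqrt x)J_\nu(\sqrt y)
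-\sqrt y\,J_{\nu+1}(\sqrt y)J_\nu(\sqrt x)}{2(x-y)},\\
K_{4,s}(x,y)&=2\sqrt{x/y}\;K_{2,2s-1}(4x,4y)
-\frac{J_{2s-1}(2\sqrt y)}{4\sqrt y}\int_0^{2\sqrt x}J_{2s-1}(t)\,dt,\\
K_{1,s}(x,y)&=\sqrt{x/y}\;K_{2,s+1}(x,y)
+\frac{J_{s+1}(\sqrt y)}{4\sqrt y}\int_{\sqrt x}^\infty J_{s+1}(t)\,dt.
\end{align*}
The \emph{symplectic} and \emph{orthogonal Bessel processes} are the Pfaffian
processes on $(0,\infty)$ with kernels $\KK_4[K_{4,s}]$ and $\KK_1[K_{1,s}]$
respectively.

\begin{theorem}[Bufetov, Nikitin and Qiu {\cite[Theorem 1.2]{BNQ}}]
\label{thm:main}
For every $s>0$, number rigidity holds for
\begin{enumerate}[label=(\roman*)]
\item\label{it:4} the symplectic Bessel process;
\item\label{it:1} the orthogonal Bessel process.
\end{enumerate}
\end{theorem}

The proof in \cite{BNQ}, the only earlier one known to us, follows Bufetov's
treatment \cite{B} of the determinantal case. It expresses the variance of an
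additive functional through the matrix kernel and bounds the resulting
oscillatory integrals one at a time. We work instead with the finite ensembles
from which the two processes arise. For $\beta>0$ and $a>-1$, let
$\PP_n^{\beta,a}$ be the law of $\delta_{x_1}+\dots+\delta_{x_n}$ under the
probability density
\begin{equation}\label{eq:density}
\mathrm{const}\cdot\prod_{i=1}^n x_i^a\,e^{-\beta x_i/(8n)}
\prod_{i<j}|x_i-x_j|^\beta,\qquad x_1,\dots,x_n>0.
\end{equation}
This is the Laguerre $\beta$-ensemble in the \emph{hard edge scaling}.

\begin{theorem}\label{thm:general}
Let $\beta>0$ and $a>-1$. Every weak limit point of the sequence
$(\PP_n^{\beta,a})_{n\ge1}$ is number rigid.
\end{theorem}

Section~\ref{sec:general} contains a self-contained proof of
Theorem~\ref{thm:general}. Theorem~\ref{thm:main} consists of the cases
$(\beta,a)=(4,2s)$ and $(\beta,a)=(1,s/2)$; in Section~\ref{sec:pfaffian} we
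recall the classical scaling limit and match the formulas.

The idea is as follows. The loop equation for \eqref{eq:density} singles out
a quadratic functional $W_z$ depending on a scale $z$. The variables
$W_z/\sqrt z$ are bounded in $L^2$ and nearly orthogonal at distant scales, so
their averages over many scales tend to zero. Deleting a particle lowers
$W_z/\sqrt z$ by $1+o(1)$ as $z\to\infty$. The same averages, computed from
the particles outside $B$, therefore count the particles in $B$.

Loop equations for $\beta$-ensembles go back, in the mathematical literature,
to Johansson \cite{J}; for the Laguerre weight see \cite{FRW}. Bourgade, Mody
and Pain \cite{BMP} use them to bound the moments of such a quadratic
expression and deduce a local law, and \cite{BH,BSZ} develop this method for
limiting point processes. Averaging nearly orthogonal \emph{additive}
functionals over scales is a device of Holroyd and Soo \cite[Section~7]{HS},
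applied to number rigidity at the soft edge by Gaudreau Lamarre, Ghosal, Li
and Liao \cite{GGLL}. Chhaibi and Najnudel \cite{CN} obtain rigidity in the
bulk from variance bounds for finite ensembles. The step added here is to
count particles with the quadratic functional itself, so that no variance of
an additive functional has to be estimated.

\begin{remark*}
By Ram\'irez and Rider \cite[Theorem 1]{RR}, the whole sequence
$\PP_n^{\beta,a}$ converges, and its limit is the spectrum of the stochastic
Bessel operator, dilated by $4$. Theorem~\ref{thm:general} thus answers
\cite[Problem 1.2]{GGLL} for the operator without spikes. For $\beta=1$ it
covers the hard edge limit in the entire range $s>-2$ in which the ensemble
exists.
\end{remark*}

\section{Hard edge limits of Laguerre ensembles}\label{sec:general}

Fix $\beta>0$ and $a>-1$, and write $\E_n$ for expectation under
\eqref{eq:density}. The letter $C$ denotes constants that depend only on
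$\beta$ and $a$.

\subsection{The loop equation}

For $z>0$ and $x\ge0$ set
\[
g_z(x)=\frac z{x+z},\qquad
h_z=\frac{2a\,g_z+(2-\beta)\,g_z^2}{\beta},\qquad
c=\frac{2|a|+|2-\beta|}{\beta}.
\]
Then
\begin{equation}\label{eq:elementary}
0<g_z\le1,\qquad |g_z'|\le g_z/z,\qquad
|h_z|\le c\,g_z,\qquad |h_z'|\le 2c\,g_z/z.
\end{equation}
On configurations in $[0,\infty)$ for which $S_{g_z}$ is finite, define
\[
M_z=S_{g_z},\qquad L_z=S_{h_z},\qquad
W_z=M_z^2+L_z-\frac z4,\qquad W_{z,n}=W_z+\frac z{4n}M_z .
\]

\begin{lemma}\label{lem:loop}
If $F\in C^1((0,\infty)^n)$ and its gradient are bounded, then
\begin{equation}\label{eq:loop}
\E_n[W_{z,n}F]=-\frac2\beta\,
\E_n\Big[\sum_{i=1}^n x_i\,g_z(x_i)\,\partial_iF\Big].
\end{equation}
\end{lemma}

\begin{proof}
Write $g=g_z$ and $v(x)=xg(x)=z(1-g(x))$. We have
\[
0\le v\le z,\qquad v'=g^2,\qquad \frac{v(x)-v(y)}{x-y}=g(x)g(y).
\]
For $|t|\le1/2$ the map $x\mapsto x+tv(x)$ is a diffeomorphism of
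$(0,\infty)$. Making this substitution in every coordinate of
\eqref{eq:density} gives
\[
\E_nF=\E_n\big[F\big(x_1+tv(x_1),\dots,x_n+tv(x_n)\big)\,R_t\big],
\]
where
\[
R_t=\prod_i\big(1+tg(x_i)^2\big)\big(1+tg(x_i)\big)^a
e^{-t\beta v(x_i)/(8n)}\prod_{i<j}\big(1+tg(x_i)g(x_j)\big)^\beta .
\]
For fixed $n$ and $z$, the $t$-derivative of the integrand is uniformly
bounded, so we may differentiate under the expectation at $t=0$. This yields
\eqref{eq:loop}, because $R_0=1$ and
\begin{align*}
\partial_tR_t\big|_{t=0}
&=\sum_i\Big(g(x_i)^2+ag(x_i)-\frac{\beta z}{8n}\big(1-g(x_i)\big)\Big)
+\frac\beta2\Big(M_z^2-\sum_ig(x_i)^2\Big)\\
&=\frac\beta2\,W_{z,n}.\qedhere
\end{align*}
\end{proof}

\subsection{Preliminary propositions}

\begin{proposition}\label{prop:finite}
We have
\begin{align}
\E_nM_z^2&\le Cz &&\text{for } z\ge1,\label{eq:M}\\
\big|\E_n[W_{z,n}W_{w,n}]\big|&\le Cz
&&\text{for } 1\le z\le w\le n.\label{eq:WW}
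\end{align}
\end{proposition}

\begin{proof}
Taking $F=1$ in \eqref{eq:loop} gives $\E_nW_{z,n}=0$. Since $M_z\ge0$ and
$|L_z|\le cM_z$,
\[
\E_nM_z^2\le\frac z4+c\,\E_nM_z\le\frac z4+\frac{c^2}2+\frac12\E_nM_z^2,
\]
which proves \eqref{eq:M}. Next take $F=W_{w,n}$. By \eqref{eq:elementary},
\[
|\partial_iW_{w,n}|
=\Big|\Big(2M_w+\frac w{4n}\Big)g_w'(x_i)+h_w'(x_i)\Big|
\le(2M_w+1+2c)\,\frac{g_w(x_i)}w .
\]
As $x_ig_z(x_i)\le z$, it follows from \eqref{eq:loop} and \eqref{eq:M} that
\[
\big|\E_n[W_{z,n}W_{w,n}]\big|
\le\frac{2z}{\beta w}\,\E_n\big[(2M_w+1+2c)M_w\big]\le Cz.\qedhere
\]
\end{proof}

From now on $\PP$ is the weak limit of $\PP_n^{\beta,a}$ along a subsequence,
and $n$ runs over that subsequence. Note that $\PP$-almost every configuration
lies in $[0,\infty)$. Put
\[
U_k=2^{-k}\,W_{4^k},\qquad k=1,2,\dots
\]

\begin{proposition}\label{prop:limit}
Under $\PP$, each $M_z$ with $z\ge1$ is almost surely finite, and for all real
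$t_1,\dots,t_m$,
\begin{equation}\label{eq:orth}
\E\Big(\sum_{k=1}^mt_kU_k\Big)^2\le C\sum_{k=1}^mt_k^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $U_{k,n}=2^{-k}W_{4^k,n}$. For $n\ge4^m$, \eqref{eq:WW} gives
\begin{equation}\label{eq:orth-n}
\E_n\Big(\sum_{k=1}^mt_kU_{k,n}\Big)^2
\le C\sum_{k,l=1}^m2^{-|k-l|}|t_kt_l|\le3C\sum_{k=1}^mt_k^2 .
\end{equation}
By Skorokhod's theorem, choose random configurations $\xi_n$ and $\xi$, with
laws $\PP_n^{\beta,a}$ and $\PP$, such that $\xi_n\to\xi$ vaguely almost
surely. For $A\ge1$ we have $M_A(\xi)\le\liminf M_A(\xi_n)$. Hence, by
\eqref{eq:M} and Fatou's lemma, $M_A(\xi_n)$ and $M_A(\xi)$ have expectation
at most $C\sqrt A$. In particular $M_A(\xi)$ is finite.

Let $f$ be $g_z$ or $h_z$, and let $\chi\colon[0,\infty)\to[0,1]$ be
continuous, compactly supported and equal to $1$ on $[0,A]$. Then
$S_{f\chi}(\xi_n)\to S_{f\chi}(\xi)$ almost surely. For $x\ge A$ we have
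$g_z(x)\le z/x\le(2z/A)g_A(x)$, so
\[
|S_f-S_{f\chi}|\le(1+c)\,\frac{2z}A\,M_A .
\]
At $\xi_n$ and at $\xi$, the right side has expectation at most $Cz/\sqrt A$.
Since $A$ is arbitrary, $S_f(\xi_n)\to S_f(\xi)$ in probability. Therefore
$U_{k,n}(\xi_n)\to U_k(\xi)$ in probability for each $k$, and Fatou's lemma
turns \eqref{eq:orth-n} into \eqref{eq:orth}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

Let $\Phi_j=j^{-2}(U_1+\dots+U_{j^2})$. By \eqref{eq:orth},
\[
\E\sum_{k\ge1}(2^{-k}U_k)^2\le C\sum_{k\ge1}4^{-k}<\infty,\qquad
\E\sum_{j\ge1}\Phi_j^2\le C\sum_{j\ge1}j^{-2}<\infty .
\]
Thus $\PP$-almost every $\xi$ satisfies
\begin{equation}\label{eq:as}
2^{-k}U_k(\xi)\to0\qquad\text{and}\qquad\Phi_j(\xi)\to0 .
\end{equation}
Fix such a $\xi$ and let $z=4^k$. Dividing the inequality
$|M_z^2-z/4|\le|W_z|+cM_z$ by $M_z+\sqrt z/2$, we get
$|M_z-\sqrt z/2|\le2|U_k|+c$. Hence, by \eqref{eq:as},
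\begin{equation}\label{eq:lln}
2M_z(\xi)/\sqrt z\to1\qquad(k\to\infty).
\end{equation}

Let $B$ be a bounded Borel set. Since $M_z$ and $L_z$ are additive,
\[
W_z(\xi)-W_z(\xi|_{\R\setminus B})
=2M_z(\xi)\,M_z(\xi|_B)-M_z(\xi|_B)^2+L_z(\xi|_B).
\]
The configuration $\xi|_B$ is finite, so $M_z(\xi|_B)\to\xi(B)$ and
$L_z(\xi|_B)$ stays bounded. Divide by $\sqrt z$ and use \eqref{eq:lln} to
obtain
\[
U_k(\xi)-U_k(\xi|_{\R\setminus B})\to\xi(B).
\]
The averages over $1\le k\le j^2$ have the same limit. As $\Phi_j(\xi)\to0$,
we conclude that
\[
\xi(B)=-\lim_{j\to\infty}\Phi_j(\xi|_{\R\setminus B}).
\]
Define $F_B(\eta)=-\lim_j\Phi_j(\eta)$ whenever this expression is defined and
is an integer, and $F_B(\eta)=0$ otherwise. This Borel function satisfies
Definition~\ref{def:rigid}. \qed

\section{The Pfaffian cases}\label{sec:pfaffian}

\subsection{The hard edge scaling limit}

The only fact about the Bessel processes that we use is the limit transition
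by which they are constructed.

\begin{proposition}[{\cite[Theorem 1.1 and Corollary 1.2(a)]{DGKV}}; see also
{\cite[7.7.1 and 7.9.1]{F}}]\label{prop:classical}
Let $\alpha>0$. As $n\to\infty$, the processes $\PP_n^{4,\alpha}$ converge
weakly to the Pfaffian process with kernel $\KK_4[K]$, where
\begin{equation}\label{eq:K4}
K(x,y)=2K_{2,\alpha}(4x,4y)
-\frac{J_{\alpha-1}(2\sqrt y)}{4\sqrt y}\int_0^{2\sqrt x}J_{\alpha+1}(t)\,dt .
\end{equation}
Along even $n$, the processes $\PP_n^{1,\alpha/2}$ converge weakly to the
Pfaffian process with kernel $\KK_1[K]$, where
\begin{equation}\label{eq:K1}
K(x,y)=K_{2,\alpha}(x,y)
+\frac{J_{\alpha+1}(\sqrt y)}{4\sqrt y}\int_{\sqrt x}^\infty
J_{\alpha-1}(t)\,dt .
\end{equation}
\end{proposition}

\begin{remark*}
This is the case $V(x)=x$ of \cite{DGKV}. There $-J_{\alpha-1}(t)$ is written
as $J_{\alpha+1}(t)-2\alpha J_\alpha(t)/t$, the symplectic variable is our
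$4x$, and the kernels are conjugated by constant matrices, which does not
affect the Pfaffians. The convergence is stated there for kernels. It gives
locally uniform convergence of every $\rho^{(k)}$ on $(0,\infty)^k$, and
convergence of $\rho^{(1)}$ in $L^1(0,1)$. Weak convergence follows in the
usual way. On a compact subset of $(0,\infty)$, Hadamard's inequality bounds
the limiting $\rho^{(k)}$ by $(\mathrm{const}\cdot k)^{k/2}$, so the method of
moments applies. The $L^1$ convergence shows that no particle is lost at $0$.
\end{remark*}

It remains to recognize $K_{4,s}$ and $K_{1,s}$ in these formulas. We use the
recurrences
\[
u\big(J_{\nu-1}(u)+J_{\nu+1}(u)\big)=2\nu J_\nu(u),\qquad
J_{\nu-1}-J_{\nu+1}=2J_\nu'
\]
\cite[9.1.27]{AS}. By the first, $J_{\nu+1}$ may be replaced by $-J_{\nu-1}$
in the definition of $K_{2,\nu}$. Make this replacement in whichever of
$K_{2,\nu}$, $K_{2,\nu\pm1}$ has the larger index. On subtracting, the factor
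$x-y$ cancels, and we get
\begin{equation}\label{eq:shift}
\sqrt{x/y}\;K_{2,\nu\pm1}(x,y)-K_{2,\nu}(x,y)
=\mp\frac{J_\nu(\sqrt x)\,J_{\nu\pm1}(\sqrt y)}{2\sqrt y}.
\end{equation}

\subsection{Symplectic Bessel process}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:4}]
By \eqref{eq:shift} with $\nu=2s$,
\[
K_{4,s}(x,y)=2K_{2,2s}(4x,4y)-\frac{J_{2s-1}(2\sqrt y)}{4\sqrt y}
\Big(\int_0^{2\sqrt x}J_{2s-1}(t)\,dt-2J_{2s}(2\sqrt x)\Big).
\]
Since $J_{2s}(0)=0$, the second recurrence shows that the last factor equals
$\int_0^{2\sqrt x}J_{2s+1}(t)\,dt$. So $K_{4,s}$ is the kernel \eqref{eq:K4}
with $\alpha=2s$. The symplectic Bessel process is therefore the limit of
$\PP_n^{4,2s}$, and Theorem~\ref{thm:general} applies.
\end{proof}

\subsection{Orthogonal Bessel process}

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{it:1}]
By \eqref{eq:shift} with $\nu=s$,
\[
K_{1,s}(x,y)=K_{2,s}(x,y)+\frac{J_{s+1}(\sqrt y)}{4\sqrt y}
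\Big(\int_{\sqrt x}^\infty J_{s+1}(t)\,dt-2J_s(\sqrt x)\Big).
\]
Since $J_s$ vanishes at infinity, the last factor equals
$\int_{\sqrt x}^\infty J_{s-1}(t)\,dt$. So $K_{1,s}$ is the kernel
\eqref{eq:K1} with $\alpha=s$. The orthogonal Bessel process is therefore a
limit point of $\PP_n^{1,s/2}$, and Theorem~\ref{thm:general} applies.
\end{proof}

\end{document}
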